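\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\CO}{\textsc{COND}}
\newcommand{\CP}{\textsc{COND-PR}}
\newcommand{\CD}{\textsc{COND-EVAL}}
\newcommand{\SEval}{\textsc{SET-EVAL}}
\newcommand{\First}{\textsc{FIRST}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Support Size Estimation: A Short Proof of the Tight Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many queries are needed to estimate the support size of a distribution on $[n]$ within a factor $1+\epsilon$. The oracle, called {\CD}, samples from any chosen subset and also reports the actual and the conditional probability of the sample. Chakraborty, Kumar and Meel proved a lower bound of $\Omega(\log\log\log n+\frac{1}{\epsilon^2\log(1/\epsilon)})$ in this model. We give a short, elementary proof of a stronger bound.
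\begin{itemize}
\item For random probabilities of widely separated magnitudes, a {\CD} query can be simulated by three queries of the form ``what is the first element of the support in $S$?''. The proof repeats one step of Gaussian elimination.
\item Counting leaves and tossing coins then give the optimal bound $\Omega(\log\log n+\min\{n,1/\epsilon^2\})$. This also proves the conjecture of Chakraborty, Kumar and Meel, and removes the factor $\log(1/\epsilon)$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $D$ be an unknown distribution on $[n]=\{1,\dots,n\}$, with support
\[
\supp(D):=\{j\in[n]\mid D(j)>0\}.
\]
For $\epsilon\in(0,1]$, call $\hat s$ an \emph{$\epsilon$-estimate} of $s$ if $s/(1+\epsilon)\le\hat s\le(1+\epsilon)s$. The task is to find an $\epsilon$-estimate of $|\supp(D)|$ with probability at least $2/3$, using as few queries to $D$ as possible.

With independent samples alone, even additive estimation takes $\Theta(n/\log n)$ samples for constant accuracy, and it requires a lower bound on the nonzero probabilities~\cite{VV11,WY19}. The {\CO} model~\cite{CFGM16,CRS15} lets the algorithm sample from $D$ conditioned on a set $S$ of its choice. In the version of~\cite{CRS15}, which we use, the oracle reports failure when $D(S)=0$. It can therefore run group tests on the support, and the algorithm of Falahatgar et al.~\cite{FJO16} needs only $O(\log\log n+1/\epsilon^2)$ queries. The first lower bound for {\CO} was $\Omega(\sqrt{\log\log n})$~\cite{CFGM16}.

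Chakraborty, Kumar and Meel~\cite{CKM23} considered two stronger oracles. The {\CP} oracle reveals the probability $D(j)$ of the sample $j$, and {\CD} reveals $D(j)/D(S)$ as well. For {\CP} they proved a lower bound of $\Omega(\log\log n+\frac{1}{\epsilon^2\log(1/\epsilon)})$. Their main result (Theorem 1.2 of the arXiv version) is a lower bound of
\begin{equation}\label{eq:ckm}
\Omega\Big(\log\log\log n+\frac{1}{\epsilon^2\log(1/\epsilon)}\Big)
\end{equation}
for {\CD}. They conjectured that the first term can be raised to $\log\log n$, and asked whether the factor $\log(1/\epsilon)$ can be removed. We know of no later proof or improvement of~\eqref{eq:ckm}.

The two terms of~\eqref{eq:ckm} have separate proofs. For the first, the queries are made laminar at an exponential cost, and the input is drawn from a Dirichlet distribution. The information in each of the three parts of a reply is then bounded, using gamma and digamma estimates, and Fano's inequality is applied. The second term is obtained by a reduction from the Gap-Hamming problem and rests on the theorem of Chakrabarti and Regev~\cite{CR12}.

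\subsection{Our Contribution}

We obtain both terms, in their optimal form, from one simulation. The only outside facts we use are the inequalities of Chebyshev and Pinsker.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $n$ and all $\epsilon\in(0,1]$. Suppose an algorithm makes at most $t$ {\CD} queries and, for every distribution $D$ on $[n]$, outputs an $\epsilon$-estimate of $|\supp(D)|$ with probability at least $2/3$. Then
\[
t\ge c\big(\log\log n+\min\{n,1/\epsilon^2\}\big).
\]
\end{theorem}

The cap at $n$ is unavoidable, because $n$ singleton queries determine the support. It is implicit in~\eqref{eq:ckm} too, whose second term is proved in~\cite{CKM23} for $\epsilon=n^{-\alpha}$ with $0<\alpha<1/2$. Theorem~\ref{thm:main} thus implies both lower bounds of~\cite{CKM23} stated above, as well as their conjecture. By~\cite{FJO16} it is tight for {\CO}, {\CP} and {\CD}. It is also tight for the {\SEval} oracle, which returns just $D(S)$.

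\subsection{Technical Overview}

\paragraph*{Lower bound for {\First}.}
Consider a hidden set $T\subseteq[n]$ and an oracle {\First} that, given $S$, returns the least element of $S\cap T$ if there is one. Estimating $|T|$ with this oracle is hard for two simple reasons. If $T$ is a prefix of $[n]$, each query has only two possible replies, so telling $\log n$ scales apart takes $\log\log n$ queries. If $T$ is generated by coin tosses, each query uncovers at most one new head, so estimating the bias takes $1/\epsilon^2$ queries.

\paragraph*{Lower bound for {\CD}.}
Give each $j\in T$ a random weight $w_j\in[\delta^j,2\delta^j]$, where $\delta$ is tiny. A sample from $S$ is then almost always the first element of $S\cap T$. The real difficulty is that the oracle also reveals exact values of linear forms in $w$.

The value of such a form is dominated by its first nonzero term, say the one with $w_p$. The other terms shift it by much less than the range of $w_p$. The value is therefore nearly independent of all weights other than $w_p$, and a simulator that knows $p$ can make it up. To stay consistent, the simulator solves the resulting equation for $w_p$ and substitutes into all later queries. This works however the queried sets overlap, so no laminarity is needed.

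\paragraph*{Earlier ideas.}
Prefix supports, rapidly decaying random probabilities, and the observation that the sample is then the least element all come from~\cite{CKM23}. The closest precedent we know for the treatment of linear forms is the work of Cohen, Nelson, Sarl\'os, Singhal and Stemmer~\cite{CNSSS24} on cardinality sketches. They use entries of exponentially separated magnitudes so that a real linear sketch essentially depends on a few spanning columns. Their matrix is fixed, whereas our linear forms are chosen adaptively.

The {\First} oracle is a cascaded group test~\cite{MKB24,MKJ26} in which all tests use the same order. The two arguments for it are standard in kind; compare~\cite{Sto83,RT16} for doubly logarithmic bounds with group tests, and~\cite{CR14} for the reduction from a biased coin. What we add is the adaptive simulation of Section~\ref{sec:cd}.

\subsection{Conclusion}

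Exact probabilities do not help a conditional sampler to estimate the support size, beyond a constant factor. The simulation does not depend on what the algorithm computes, so it transfers {\First} lower bounds to {\CD} for any problem whose answer depends only on the support. Like those of~\cite{CKM23}, our instances have extremely small nonzero probabilities. We leave open the complexity when all nonzero probabilities are promised to be at least $1/\mathrm{poly}(n)$.

\section{Preliminaries}

\paragraph*{Notations.}
For $w\in\mathbb R^n$ and $S\subseteq[n]$, let $w(S)=\sum_{j\in S}w_j$, and likewise for $D(S)$. We write $w_{-p}$ for $w$ with its $p$-th coordinate deleted. Two random variables are \emph{$\eta$-close} if their distributions have total variation distance at most $\eta$. Applying the same function to both, possibly with independent randomness, preserves closeness.

\paragraph*{Access models.}
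\begin{definition}[{\CD} Query Model]
The input is a distribution $D$ on $[n]$ and a query is a set $S\subseteq[n]$. If $D(S)=0$, the reply is ``failure''. Otherwise the oracle draws $j\in S$ with probability $D(j)/D(S)$ and replies $(j,D(j),D(j)/D(S))$.
\end{definition}

\begin{definition}[{\First} Query Model]
The input is a set $T\subseteq[n]$ and a query is a set $S\subseteq[n]$. The reply $\First(S)$ is $\min(S\cap T)$, or $\bot$ if $S\cap T=\emptyset$.
\end{definition}

Algorithms may be randomized and adaptive, and only their queries are counted. A simulation may produce replies that fit no input. We therefore let an algorithm halt with output $0$ whenever its next step is undefined or would exceed its query budget. This changes nothing on genuine inputs.

\paragraph*{Pinsker's inequality.}
For discrete distributions let $KL(P\|Q)=\sum_xP(x)\ln\frac{P(x)}{Q(x)}$. This quantity is additive over independent coordinates. Pinsker's inequality states that the total variation distance between $P$ and $Q$ is at most $\sqrt{KL(P\|Q)/2}$ (see~\cite{CT06}).

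\section{Lower Bound in the {\First} Model}\label{sec:first}

Throughout this section, $\mathcal B$ is an algorithm that makes at most $q$ {\First} queries and, for every nonempty $T\subseteq[n]$, outputs an $\epsilon$-estimate of $|T|$ with probability at least $0.65$.

\subsection{An $\Omega(\log\log n)$ lower bound}

\begin{lemma}\label{lem:loglog}
We have $2^q\ge 0.65\log_5 n$.
\end{lemma}

\begin{proof}
Consider the $L=\lfloor\log_5n\rfloor+1$ prefixes $T=[5^x]$ with $0\le x<L$. By averaging, we can fix the randomness of $\mathcal B$ so that it succeeds on at least $0.65L$ of them. Since $(1+\epsilon)^2<5$, no number is an $\epsilon$-estimate of two of their sizes. So $\mathcal B$ produces at least $0.65L$ different outputs on these inputs. But on a prefix, the reply to $S$ is either $\min S$ or $\bot$. Hence $\mathcal B$ produces at most $2^q$ different outputs.
\end{proof}

\subsection{An $\Omega(1/\epsilon^2)$ lower bound}

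\begin{lemma}\label{lem:eps}
Let $\gamma=9\max\{\epsilon,n^{-1/2}\}$. If $\gamma\le1/4$, then $q\ge 1/(100\gamma^2)$.
\end{lemma}

\begin{proof}
Let $\rho\in\{\frac12,\frac12+\gamma\}$, and put each element of $[n]$ in $T$ independently with probability $\rho$. By Chebyshev's inequality, $\big||T|-\rho n\big|<\gamma n/4$ except with probability $4/(\gamma^2n)<0.05$. When this holds, $T$ is nonempty, and any $\epsilon$-estimate of $|T|$ differs from $\rho n$ by less than $\gamma n/4+\epsilon n<\gamma n/2$. So comparing the output of $\mathcal B$ with $(1+\gamma)n/2$ identifies $\rho$ with probability at least $0.6$. The two output distributions therefore have total variation distance at least $0.2$.

Now generate $T$ as the algorithm runs, from a sequence of independent coins that show heads with probability $\rho$. To answer a query $S$, scan $S$ in increasing order and stop at the first member of $T$. Whenever the scan meets an undecided element, put it in $T$ if and only if the next unused coin is a head. A scan stops as soon as it uses a head, so no coin after the $q$-th head is ever used.

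The output is thus a function of the randomness of $\mathcal B$ and the waiting times for the first $q$ heads, and this function does not depend on $\rho$. The waiting times are independent, with distribution $G_\rho(g)=(1-\rho)^{g-1}\rho$ for $g\ge1$. We have
\[
KL(G_{1/2}\|G_{1/2+\gamma})=\sum_{g\ge1}2^{-g}\Big((g-1)\ln\frac1{1-2\gamma}+\ln\frac1{1+2\gamma}\Big)=\ln\frac{1}{1-4\gamma^2}\le8\gamma^2 .
\]
Pinsker's inequality gives $0.2\le\sqrt{4q\gamma^2}$, as required.
\end{proof}

\section{Lower Bound for {\CD}}\label{sec:cd}

Let $0<\delta\le1/2$ and let $T\subseteq[n]$ be nonempty. Choose $w_j$ uniformly from $[\delta^j,2\delta^j]$, independently for each $j\in T$, and set $w_j=0$ for $j\notin T$. The hard instance is the random distribution $D_T=w/w([n])$, whose support is exactly $T$. For every $p$,
\begin{equation}\label{eq:tail}
\sum_{j>p}w_j\le\frac{2\delta^{p+1}}{1-\delta}\le4\delta^{p+1}.
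\end{equation}
Below, the output of an algorithm is a random variable over the choice of $w$, the randomness of the algorithm, and that of the oracle.

\begin{lemma}[Simulation]\label{lem:sim}
Let $\mathcal A$ make at most $t$ {\CD} queries, and let $0<\eta<1$. There are a value of $\delta$ and an algorithm $\mathcal B$ making at most $3t+1$ {\First} queries such that, for every nonempty $T$, the output of $\mathcal B$ on $T$ is $\eta$-close to the output of $\mathcal A$ on $D_T$.
\end{lemma}

We first deduce the theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:sim} with $\eta=1/60$. The resulting algorithm outputs an $\epsilon$-estimate of $|T|$ with probability at least $2/3-1/60=0.65$, so Section~\ref{sec:first} applies with $q=3t+1$. Lemma~\ref{lem:loglog} gives $t=\Omega(\log\log n)$. Let $m=\min\{n,1/\epsilon^2\}$. If $m\ge36^2$, then Lemma~\ref{lem:eps} gives $3t+1\ge m/8100$. Otherwise $m$ is bounded by a constant. In both cases $t=\Omega(\log\log n+m)$.
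\end{proof}

\subsection{Eliminating one linear query}

A \emph{mixed algorithm} can make {\First} queries to $T$, and also \emph{linear queries} $a\in\mathbb Z^n$, whose reply is $\ip aw$. It has \emph{type} $(q,k,M)$ if, whatever replies it receives, it makes at most $q$ queries, at most $k$ of them are linear, and each linear query has $\|a\|_\infty\le M$.

\begin{lemma}\label{lem:elim}
Let $k,M\ge1$. For every mixed algorithm $\mathcal C$ of type $(q,k,M)$ there is a mixed algorithm $\mathcal C'$ of type $(q,k-1,2M^2)$ such that, for every nonempty $T$, the outputs of $\mathcal C$ and $\mathcal C'$ are $4M\delta$-close.
\end{lemma}

\begin{proof}
The algorithm $\mathcal C'$ runs $\mathcal C$, forwards all its {\First} queries, and returns its output. When $\mathcal C$ makes its first linear query $a$, the algorithm $\mathcal C'$ asks $\First(\{j\mid a_j\ne0\})$ instead. If the reply is $\bot$, then $\ip aw=0$. In that case $\mathcal C'$ answers $0$ and forwards all later queries unchanged.

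Suppose the reply is $p$. Then $a_p\neq0$, $p\in T$, and $a_jw_j=0$ for all $j<p$. Put
\[
y:=\frac{\ip aw}{a_p}=w_p+\sum_{j>p}\frac{a_j}{a_p}\,w_j .
\]
For $b\in\mathbb Z^n$ let $\tilde b:=a_pb-b_pa$. Then $\tilde b_p=0$, and
\begin{equation}\label{eq:elim}
\ip aw=a_p\,y,\qquad \ip bw=b_p\,y+\frac{\ip{\tilde b}{w}}{a_p}.
\end{equation}
The algorithm $\mathcal C'$ draws a fresh $u$ uniformly from $[\delta^p,2\delta^p]$. It answers $a$, and every later linear query $b$, by~\eqref{eq:elim} with $u$ in place of $y$. For each such $b$ it makes the single linear query $\tilde b$. Since $\|\tilde b\|_\infty\le2M^2$, the type of $\mathcal C'$ is as claimed.

To compare the outputs, fix $T$ and the randomness of $\mathcal C$. This determines the run up to the first linear query, and hence $a$ and the reply to the {\First} query that replaces it, without looking at $w$. If there is no linear query, or the reply is $\bot$, the two outputs are equal. Otherwise fix $w_{-p}$ as well. Because $\tilde b_p=0$, this fixes $\ip{\tilde b}w$ for every $b$. By~\eqref{eq:elim}, the outputs of $\mathcal C$ and $\mathcal C'$ are now $f(y)$ and $f(u)$ for one and the same function $f$.

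Both $u$ and $w_p$ are uniform on $[\delta^p,2\delta^p]$, an interval of length $\delta^p$. Moreover, $y$ is $w_p$ plus a fixed number. As $|a_j/a_p|\le M$, inequality~\eqref{eq:tail} bounds the absolute value of this number by $4M\delta^{p+1}$. So $y$ and $u$ are $4M\delta$-close, and hence so are $f(y)$ and $f(u)$. Averaging over everything we fixed except $T$ proves the lemma.
\end{proof}

\subsection{Simulating the {\CD} oracle}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
We first turn $\mathcal A$ into a mixed algorithm $\mathcal C$ of type $(3t+1,2t+1,1)$. It begins by learning $w([n])$ with one linear query. When $\mathcal A$ queries $S$, it asks $\First(S)$. If the reply is $\bot$, it answers ``failure'', as the true oracle would. If the reply is $p$, it learns $w_p$ and $w(S)$ with two linear queries and answers
\[
\big(p,\ w_p/w([n]),\ w_p/w(S)\big).
\]
The true oracle gives the same answer unless it samples an element larger than $p$. For every fixed $w$, this has probability at most $\sum_{j>p}w_j/w_p\le4\delta$ by~\eqref{eq:tail}. Coupling the two runs until they first differ shows that the outputs of $\mathcal A$ and $\mathcal C$ are $4t\delta$-close.

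Now apply Lemma~\ref{lem:elim} $2t+1$ times. The successive coefficient bounds are $M_0=1$ and $M_{i+1}=2M_i^2$, and they do not depend on $\delta$. We arrive at an algorithm $\mathcal B$ with at most $3t+1$ queries, none of them linear. For every nonempty $T$, its output is $4\delta(t+M_0+\dots+M_{2t})$-close to that of $\mathcal A$. Choose $\delta$ so that this quantity is at most $\eta$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also holds if all probabilities are promised to be rational. Take $\delta=1/K$, where $K$ is a sufficiently large multiple of $(M_{2t})!$. Draw $w_j$ uniformly from the integer multiples of $\delta^{2n-j}$ in $[\delta^j,2\delta^j)$, and draw $u$ from the same distribution as $w_p$. In every application of Lemma~\ref{lem:elim}, $a_p$ divides $K$. The shift $\sum_{j>p}a_jw_j/a_p$ is then a multiple of $\delta^{2n-p}$, the spacing of the grid for $w_p$. So $y$ and $u$ are again $4M\delta$-close, and the rest of the proof is unchanged.
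\end{remark}

\end{document}
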